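# Inequalities for the axial anomaly at the chiral phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been suggested that the anomalous couplings of QCD vanish at the chiral phase transition, so that the transition can be of second order for three massless flavors. We test this with exact inequalities for lattice QCD with overlap quarks. They bound the quartic couplings of the effective potential. They also show that at a critical point with restored $U_A(1)$ symmetry the anomaly is a relevant perturbation, unless $\eta\ge 6/N_f-1$. If small instantons are included as a local vertex of any positive strength, nothing can cancel them, and $U_A(1)$ is exact at no temperature. With standard scaling assumptions, a continuous transition for three flavors must then have a nonzero cubic coupling, or else $\eta\ge1$.

---

The axial $U_A(1)$ symmetry of massless quarks does not survive quantization [1]. In QCD it is violated by gauge fields with topological charge, which make the $\eta'$ heavy in vacuum [2] and become a dilute gas of instantons at high temperature [3]. Their strength at the chiral transition, at a temperature $T_\chi$, controls its order. For three flavors they generate a cubic interaction, $\xi_1\det\Phi$, which should make the transition of first order [4]. Lattice simulations have not seen such a transition [5].

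Pisarski and Rennecke [6] therefore conjectured that $\xi_1$ is small. They could not exclude $\xi_1(T_\chi)=0$, and speculated that if the transition is continuous, every anomalous coupling vanishes there. A later variant has $\xi_1=0$ with nonzero couplings of higher topological charge [7].

Candidate fixed points with $U_A(1)$ symmetry come from the functional renormalization group [8,9] and the conformal bootstrap [10]. Chen, Cherman and Pisarski regard an emergent $U_A(1)$ as disfavored by present evidence, and propose a conformal manifold instead [11]; see also Refs. [12]. These analyses rest on symmetry, anomaly matching and approximate calculations in effective theories. They leave open whether QCD can sit at a zero of $\xi_1$.

In this Letter we use a further property of QCD: in a fixed gauge field the flavors are independent, identical, and of positive weight. We obtain three results.

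1. For three flavors $\xi_1^2\ge 8m^2\max(\lambda_1,-\lambda_2)$, where $\lambda_{1,2}$ are the quartic couplings. For more flavors $\lambda_1\le0\le\lambda_2$.
2. At a critical point where $U_A(1)$ is exact or emergent, the scaling dimensions obey $\Delta_{\det}\le N_f\Delta_\Phi$.
3. The effect of small instantons cannot be cancelled. This excludes the speculation of Ref. [6] for every $N_f$. With the scaling assumptions stated below, it also excludes restoration at long distances for three flavors if $\eta<1$, and for four if $\eta<1/2$. Here $\eta$ is the anomalous dimension of $\Phi$.

The first two hold for ordinary overlap lattice QCD. The third requires an action which contains the vertex of small instantons, with an arbitrarily small positive coefficient.

Our methods descend from the QCD inequalities of Weingarten and of Vafa and Witten, which have also been applied to systems of many pions [13]. The first result translates into thermal couplings the positivity of Leutwyler–Smilga sum rules [14], used by Descotes, Girlanda and Stern [15]. The convexity behind the second is familiar for multifractal moments in disordered systems [16]. The proof of the third is modeled on infrared bounds and on reflection positivity in spin space [17]. Zero modes in the symmetric phase are analyzed in Refs. [18]. To our knowledge, the consequences derived here for the chiral critical point are new.

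## I. Effective Lagrangians

Let $\Phi\sim\bar q_Lq_R$ be the $N_f\times N_f$ order parameter. Its effective potential is

$$
\mathcal V=m^2\,{\rm tr}\,\Phi^\dagger\Phi+\lambda_1({\rm tr}\,\Phi^\dagger\Phi)^2+\lambda_2\,{\rm tr}(\Phi^\dagger\Phi)^2-\frac{\xi_1}{2}\big(\det\Phi+\det\Phi^\dagger\big)+\dots \tag{1}
$$

This is the notation of Ref. [6], except that ${\rm tr}\,\mathbf 1=N_f$. We define $\mathcal V$ by Legendre transformation in the quark mass matrix $M$, expanded about $M=0$. Its coefficients are thus the exact vertices at zero momentum, with all fluctuations included.

We work on a periodic lattice of $V$ sites, at any temperature, with massless overlap quarks [19]. The volume is taken to infinity last. The gauge measure $d\mu(U)$ is positive and invariant under translations and parity. An imaginary baryon chemical potential is allowed.

The overlap operator is $D=(1-\gamma_5\hat\gamma_5)/2$, where $\hat\gamma_5(U)$ is Hermitian and $\hat\gamma_5^2=1$. With sources $J_\pm$, the quarks contribute

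$$
\det\big[D+(J_+P_++J_-P_-)(1-D)\big],\qquad P_\pm=(1\pm\gamma_5)/2 . \tag{2}
$$

Derivatives with respect to local flavor matrices in $J_+$ and $J_-$ define $\Phi(x)$ and $\Phi^\dagger(x)$. A mass term is $J_+=M$, $J_-=M^\dagger$. We write

$$
\Phi(f)=\sum_xf(x)\Phi(x),\qquad G(f,g)=\langle\Phi_{11}(f)\,\Phi^\dagger_{11}(g)\rangle,\qquad \chi=G(1,1)/V .
$$

A site used as an argument of $G$ stands for its delta function.

We also allow a factor in the Boltzmann weight,

$$
\exp\Big[\zeta\sum_x\big(\det\Phi(x)+\det\Phi^\dagger(x)\big)\Big],\qquad \zeta\ge0 . \tag{3}
$$

It represents instantons smaller than the cutoff. These are semiclassical, and at $\theta=0$ they generate a local vertex with a positive coefficient [2,20]. That $\zeta>0$ is physical input, which we do not derive. We say explicitly where it is used.

**A positive representation.** For one flavor each chirality has $n=2N_cV$ components. Collect orthonormal eigenvectors of $\hat\gamma_5$ into a unitary matrix

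$$
\mathcal U=\begin{pmatrix}A&B\\ C&E\end{pmatrix}.
$$

The rows have $\gamma_5=\pm1$. The first $n+Q$ columns have $\hat\gamma_5=+1$, where $Q$ is the topological charge. The matrix in Eq. (2), multiplied by $\mathcal U$, is

$$
\begin{pmatrix}J_+A&B\\ C&J_-E\end{pmatrix}.
$$

Extract $J_-$ from the lower row and multiply by $\mathcal U^\dagger$ on the left. The result is block triangular, so Eq. (2) equals

$$
\det J_-\,\det\big(A^\dagger J_+A+C^\dagger J_-^{-1}C\big)=\det\begin{pmatrix}A^\dagger J_+A&-C^\dagger\\ C&J_-\end{pmatrix}. \tag{4}
$$

The last form holds for all $J_-$ by continuity. It is a Gaussian integral over Grassmann fields $c_a,\bar c_a$ with $n+Q$ components and $d_a,\bar d_a$ with $n$ components, where $a$ labels flavor.

For $w\in\mathbb C^n$, the sources $J_\pm=ww^\dagger$ couple to

$$
b_a(w)=(\bar c_aA^\dagger w)(w^\dagger Ac_a),\qquad \bar b_a(w)=(\bar d_aw)(w^\dagger d_a).
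$$

Let $w$ be a complex Gaussian vector whose components at $x$ have variance $f(x)\ge0$. For any set $I$ of flavors, Wick's theorem gives

$$
\mathbb E_w\prod_{a\in I}b_a(w)={\det}_I\,\Phi(f), \tag{5}
$$

where $\det_I$ is the principal minor. The sign of each permutation comes from reordering the Grassmann fields. The same identity relates $\bar b$ to $\Phi^\dagger$.

Apply Eq. (5) at single sites and expand Eq. (3). A *configuration* $\sigma=(U,X,\bar X)$ then consists of a gauge field and two lists of vectors, one for insertions of $\det\Phi$ and one for $\det\Phi^\dagger$. Each vector lives on one site. The measure is positive:

$$
d\nu=d\mu(U)\,\frac{\zeta^{|X|+|\bar X|}}{|X|!\,|\bar X|!}\prod_w dw ,
$$

where $\int dw$ is the sum over sites of the Gaussian average. Write $\sigma\pm w$ for $\sigma$ with $w$ added to or removed from $\bar X$. Relabeling the list shows that, for any function $F$,

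$$
\int d\nu\sum_{w\in\bar X}F(\sigma-w,w)=\zeta\int d\nu\int dw\,F(\sigma,w). \tag{6}
$$

('t Hooft's original vertex averages $w$ over the color orientations of a zero mode instead. Everything below holds for it too, up to numerical factors, if the minors at a single site are defined with that average.)

For sources diagonal in flavor, each flavor contributes the same function $z_\sigma(J_+,J_-)$. An insertion of $b(w)$ saturates the Grassmann integral along $A^\dagger w$, and one of $\bar b(w)$ does so along $w$. Thus $z_\sigma$ is a product of two nonnegative Gram determinants and of Eq. (4), restricted to the orthogonal complements of these vectors. The restricted matrix $C_\sigma$ has index $q=Q-|X|+|\bar X|$.

Let $\omega_\sigma=z_\sigma(0,0)$, and let $\omega_\sigma(f)$ be the term of $z_\sigma(f,0)$ linear in $f$. Three properties follow from Eq. (4).

**(a)** We have $\omega_\sigma\ge0$, and it vanishes unless $q=0$ and $C_\sigma$ is invertible. When $\omega_\sigma>0$,

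$$
z_\sigma=\omega_\sigma\det\big(1+J_-S^\dagger J_+S\big). \tag{7}
$$

Here $S=AC_\sigma^{-1}$, extended by zero on the span of $\bar X$, is the quark propagator.

**(b)** The term $\omega_\sigma(f)$ vanishes unless $q=1$. It is then a nonnegative multiple of $u^\dagger fu$, where $u=Ac_0$ and $c_0$ is a zero mode of $C_\sigma$.

**(c)** For a complex mass $m_a$, $z_\sigma$ is proportional to $\bar m_a^{-q}\det(C_\sigma^\dagger C_\sigma+|m_a|^2A_\sigma^\dagger A_\sigma)$. It is therefore $m_a^q$, or $\bar m_a^{|q|}$ if $q<0$, times a polynomial in $|m_a|^2$ with nonnegative coefficients.

The partition function is $Z=\int d\nu\,\omega_\sigma^{N_f}$. We denote the average with the probability measure $d\nu\,\omega_\sigma^{N_f}/Z$ by $\langle\!\langle\cdot\rangle\!\rangle$.

## II. Inequalities for anomalous couplings

### Quartic couplings

For $\zeta\ge0$, $N_f\ge3$ and any volume, $\xi_1\ge0$ and

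$$
\begin{aligned}
&\xi_1^2\ge 8m^2\max(\lambda_1,-\lambda_2), && N_f=3,\\
&\lambda_1\le0\le\lambda_2, && N_f\ge4 .
\end{aligned}\tag{8}
$$

To prove this, make $M$ diagonal by a chiral rotation, and let $p_j={\rm tr}(S^\dagger S)^j$. By (c), configurations with $|q|\ge2$, or with $q=0$ and $\omega_\sigma=0$, first contribute at order $M^{2N_f}$. Those with $q=\pm1$ begin with $\det M$ and $\det M^\dagger$, whose coefficients are equal by parity. Expanding Eq. (7),

$$
\frac1V\ln\frac{Z(M)}{Z}=\chi\,{\rm tr}M^\dagger M+\frac{{\rm Var}\,p_1}{2V}({\rm tr}M^\dagger M)^2-\frac{\langle\!\langle p_2\rangle\!\rangle}{2V}{\rm tr}(M^\dagger M)^2+K_0\big(\det M+\det M^\dagger\big)+\dots
$$

Here $\chi=\langle\!\langle p_1\rangle\!\rangle/V$, and $K_0=\langle\prod_a\Phi_{aa}(1)\rangle/V$ is nonnegative by (b).

In the Legendre transform, $M=\Phi^*/\chi$ at leading order. For three flavors the cubic term also contributes at second order, by

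$$
\frac{K_0^2}{\chi}\sum_{a,b}\Big|\frac{\partial\det M}{\partial M_{ab}}\Big|^2=\frac{K_0^2}{2\chi}\Big[({\rm tr}M^\dagger M)^2-{\rm tr}(M^\dagger M)^2\Big].
$$

Hence $m^2=1/\chi$, $\xi_1=2K_0/\chi^{N_f}$, and

$$
\lambda_1=\delta_{N_f,3}\frac{\xi_1^2}{8m^2}-\frac{{\rm Var}\,p_1}{2V\chi^4},\qquad
\lambda_2=\frac{\langle\!\langle p_2\rangle\!\rangle}{2V\chi^4}-\delta_{N_f,3}\frac{\xi_1^2}{8m^2}. \tag{9}
$$

The variance and $p_2$ are nonnegative, which proves Eq. (8). The result does not depend on the normalization of $\Phi$.

### The dimension of the determinant

Let $I$ contain $k\le N_f$ flavors. For $\zeta\ge0$ and $f,g\ge0$,

$$
\big\langle{\det}_I\Phi(f)\;{\det}_I\Phi^\dagger(g)\big\rangle\ \ge\ k!\;G(f,g)^k . \tag{10}
$$

A free scalar field gives equality.

For $N_f=1$ there is nothing to prove. Otherwise use Eq. (5) with independent vectors $w$ and $w'$, of variance $f$ and $g$. By Eq. (7), each flavor in $I$ contributes $\omega_\sigma|w^\dagger Sw'|^2$.

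Configurations with $\omega_\sigma=0$ contribute only when $k=N_f$. Their weight is that of a configuration with two more vertices, so it is nonnegative by (a). The left side of Eq. (10) is therefore at least

$$
\langle\!\langle\,\mathbb E_{w,w'}|w^\dagger Sw'|^{2k}\rangle\!\rangle
=k!\,\langle\!\langle\,\mathbb E_{w'}(w'^\dagger S^\dagger fSw')^k\rangle\!\rangle
\ge k!\,\langle\!\langle{\rm tr}\,gS^\dagger fS\rangle\!\rangle^k ,
$$

by Jensen's inequality. The last average is $G(f,g)$, which proves Eq. (10).

To apply this at $T_\chi$, we state what we mean by a continuous transition. For a smooth function $f$ of compact support in three dimensions, let $f_\ell(x)=f(\vec x/\ell)$.

> **Assumption S.** As $\ell\to\infty$, the correlation functions of $\ell^{\Delta-3}\Phi(f_\ell)$ converge to those of a primary field $\phi(f)$ in a unitary conformal field theory. Here $\Delta\equiv\Delta_\Phi=(1+\eta)/2<3/2$.

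The smearing is essential. At a single site $\det\Phi$ can have an expectation value, which makes Eq. (10) empty. After smearing and rescaling, that contact term is of order $\ell^{3-N_f(3-\Delta)}$, which vanishes for $N_f\ge2$.

Under Assumption S, Eq. (10) holds for $\phi$. Take $f$ spherically symmetric, and let $g$ be its translate by a large distance $r$. The right side falls as $r^{-2k\Delta}$. By the operator product expansion, the left side is $O(r^{-2\Delta_k})$, where $\Delta_k$ is the lowest dimension of a scalar in the expansion of $\det_I\phi(f)$. Consequently

$$
\Delta_k\le k\,\Delta . \tag{11}
$$

If $\Delta_k<3$, this scalar belongs to the family of a scalar primary. This is because unitarity puts the scalar descendants of primaries with spin at dimension three or more.

Now suppose that the critical theory has a symmetry under which $\det\phi$ is charged. It may be $U_A(1)$, as in Ref. [6], or only the $Z(2N_f)$ left by $(\det\Phi)^2$, as in Ref. [7]. Then every operator in the expansion of $\det\phi(f)$ is charged under this symmetry, and is a singlet of $SU_L(N_f)\times SU_R(N_f)$. The lowest one has

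$$
\Delta_{\det}\le N_f\,\frac{1+\eta}{2}. \tag{12}
$$

Its real part respects the exact symmetries of QCD, and it is relevant whenever $\eta<6/N_f-1$. For three, four and five flavors this means $\eta<1$, $1/2$ and $1/5$. In these cases the renormalization group cannot restore $U_A(1)$ without tuning. The argument uses no Ginzburg–Landau description and no truncation.

### Small instantons cannot be cancelled

A relevant coupling could still vanish, either by accident or for a hidden reason. Two further inequalities address this when $\zeta>0$.

The first is local. For all $N_f\ge1$, all $f\ge0$ and any site $x$,

$$
\Big\langle\prod_{a=1}^{N_f}\Phi_{aa}(f)\Big\rangle\ \ge\ \frac{\zeta}{2N_c}\,G(f,x)^{N_f}. \tag{13}
$$

The left side is $Z^{-1}\int d\nu\,\omega_\sigma(f)^{N_f}$, with a nonnegative integrand. Let $n_x$ be the number of vectors of $\bar X$ at $x$. The Gram determinant vanishes unless $n_x\le2N_c$, so inserting $n_x/2N_c$ cannot increase the integral. By Eq. (6) the result is

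$$
\frac{\zeta}{2N_c}\Big\langle\det\Phi^\dagger(x)\prod_a\Phi_{aa}(f)\Big\rangle .
$$

For one flavor this is already Eq. (13). Otherwise the correlator is at least $\langle\!\langle\mathbb E_w(w^\dagger S^\dagger fSw)^{N_f}\rangle\!\rangle$, with $w$ at $x$, and Jensen's inequality completes the proof.

Equation (13) is uniform in volume and temperature. If $U_A(1)$ were exact, its left side would vanish, and so would the two-point function of $\Phi$ at every separation. Thus the anomalous couplings cannot all vanish at $T_\chi$.

Moreover, $K_0$ is a sum of nonnegative terms, one of which is the left side of Eq. (13) with $f$ a delta function. So $\xi_1>0$ throughout the symmetric phase, where $\chi$ is finite.

The second inequality controls long distances. Divide the flavors into two sets $I$ and $I'$, each of size $k$, and a remainder $R$. Let $\mathcal A$ be a real linear combination of operators $\prod_{a\in I}\Phi_{aa}(h_a)$, with $h_a$ real, and of minors $\det_I\Phi(x)$. Let $\mathcal A'$ be its copy in the flavors $I'$. For real $g$ and for $f\ge0$, define

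$$
\Psi=\sum_xg(x)\,{\det}_{I'\cup R}\,\Phi^\dagger(x),\qquad
\Psi'=\sum_xg(x)\,{\det}_{I\cup R}\,\Phi^\dagger(x),\qquad
\mathcal P=\prod_{a\in R}\Phi_{aa}(f).
$$

Empty products and minors equal one. Then

$$
\big\langle(\mathcal A-\zeta\Psi)(\mathcal A'-\zeta\Psi')\,\mathcal P\big\rangle\ \ge\ -\zeta\sum_xg(x)^2\big\langle{\det}_R\Phi^\dagger(x)\,\mathcal P\big\rangle . \tag{14}
$$

To prove it, let $\alpha_\sigma$ be the integral over the flavors in $I$ with $\mathcal A$ inserted. It is real, by (b) and Eq. (5). The flavors in $R$ give $\pi_\sigma=\omega_\sigma(f)^{|R|}\ge0$. Define

$$
H_\sigma=\sum_{w\in\bar X}g_w\,\omega_{\sigma-w}^{\,k},
$$

where $g_w$ is the value of $g$ at the site of $w$. We expand

$$
\int d\nu\,\pi_\sigma(\alpha_\sigma-H_\sigma)^2\ge0 . \tag{15}
$$

The term with $\alpha_\sigma^2$ is $Z\langle\mathcal A\mathcal A'\mathcal P\rangle$. For the cross term, Eq. (6) gives

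$$
\int d\nu\,\pi_\sigma\alpha_\sigma H_\sigma=\zeta\int d\nu\,dw\;g_w\,\pi_{\sigma+w}\,\alpha_{\sigma+w}\,\omega_\sigma^k .
$$

Here $\bar b(w)$ is inserted for all flavors except one set of $k$. By Eq. (5) this equals $\zeta Z\langle\mathcal A\Psi'\mathcal P\rangle$, and equally $\zeta Z\langle\Psi\mathcal A'\mathcal P\rangle$.

In $H_\sigma^2$ we apply Eq. (6) twice to the terms with distinct vectors, and once to the diagonal terms:

$$
\int d\nu\,\pi_\sigma H_\sigma^2=\zeta^2\!\int d\nu\,dw\,dw'\,g_wg_{w'}\,\pi_{\sigma+w+w'}\,\omega^k_{\sigma+w}\,\omega^k_{\sigma+w'}
+\zeta\!\int d\nu\,dw\;g_w^2\,\pi_{\sigma+w}\,\omega_\sigma^{2k}.
$$

The first term is $\zeta^2Z\langle\Psi\Psi'\mathcal P\rangle$. The second is $\zeta Z\sum_xg(x)^2\langle\det_R\Phi^\dagger(x)\mathcal P\rangle$. Substituting into Eq. (15) proves Eq. (14).

## III. Three flavors

Take $I=\{1\}$, $I'=\{2\}$ and $R=\{3\}$. Let $\Psi_a(x)$ be the cofactor of $\Phi^\dagger_{aa}(x)$. It transforms like $\Phi_{aa}$ under the exact chiral symmetry, but has axial charge $-2$ instead of $+1$. Equation (14) becomes

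$$
\Big\langle\big[\Phi_{11}(h)-\zeta\Psi_1(g)\big]\big[\Phi_{22}(h)-\zeta\Psi_2(g)\big]\Phi_{33}(f)\Big\rangle\ge-\zeta\,G(f,g^2). \tag{16}
$$

Throughout this section $\zeta>0$.

First let $f=g=1$, with $h$ constant. With every operator summed over the lattice, define

$$
K_1=\langle\Psi_1\Phi_{22}\Phi_{33}\rangle/V,\qquad K_2=\langle\Psi_1\Psi_2\Phi_{33}\rangle/V .
$$

Then $h^2K_0-2h\zeta K_1+\zeta^2K_2+\zeta\chi\ge0$ for all real $h$, so that

$$
K_0\,(K_2+\chi/\zeta)\ge K_1^2 .
$$

For $w$ on one site, $K_1=\langle\!\langle\mathbb E_w(w^\dagger S^\dagger Sw)^2\rangle\!\rangle\ge\chi^2$. Using $\xi_1=2K_0/\chi^3$, we find

$$
\frac{\xi_1}{2\zeta}+\frac{K_0K_2}{K_1^2}\ \ge\ 1 . \tag{17}
$$

This holds at every temperature and volume. Both $K_0$ and $K_2$ violate $U_A(1)$, while $K_1$ does not. If $\xi_1$ tends to zero, the product of the two anomalous amplitudes becomes at least as large as the square of the allowed one.

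To draw a conclusion about the critical theory, we must allow $\Psi_a$ to mix with $\Phi_{aa}$. Let Assumption S hold with $\eta<1$. By Eq. (11), the product $\phi_{22}\phi_{33}$ contains a scalar primary, antisymmetric in both flavor indices, of dimension $\Delta_2\le2\Delta$. Call its conjugate $\psi_1$, and define $\psi_2$ likewise. By construction $\langle\psi_1\phi_{22}\phi_{33}\rangle\ne0$.

If the critical theory has no cubic coupling, $\psi$ is distinct from $\phi$. For that case we make the usual assumption that the two lattice operators couple independently to these two scaling operators, with all others subleading.

> **Assumption M.** For some real $\kappa$ and $\kappa'\neq0$, the operator $\ell^{\Delta_2-3}(\Psi_a-\kappa\Phi_{aa})(g_\ell)$ converges to $\kappa'\psi_a(g)$ in the three-point functions of Eq. (16).

Our main conclusion is the following. *Under Assumptions S and M, a continuous transition for three flavors with $\zeta>0$ and $\eta<1$ has*

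$$
\langle\phi_{11}\phi_{22}\phi_{33}\rangle\ne0 . \tag{18}
$$

Suppose instead that this correlator vanishes. In Eq. (16) make the replacements

$$
f\to f_\ell,\qquad g\to g_\ell,\qquad h\to\zeta\kappa\,g_\ell+t\,\ell^{\Delta-\Delta_2}h_\ell ,
$$

with $t$ real, and divide by $\ell^{9-2\Delta_2-\Delta}$. Since $G(f_\ell,g_\ell^2)=O(\ell^{6-2\Delta})$, the right side is of order

$$
\ell^{\,2\Delta_2-\Delta-3}\le\ell^{\,3\Delta-3}\to0 .
$$

This is where Eq. (11) and $\eta<1$ enter. In the limit,

$$
\Big\langle\big[t\,\phi_{11}(h)-\zeta\kappa'\psi_1(g)\big]\big[t\,\phi_{22}(h)-\zeta\kappa'\psi_2(g)\big]\phi_{33}(f)\Big\rangle\ge0
$$

for all real $t$. The coefficient of $t^2$ vanishes by supposition, so the coefficient of $t$ must vanish too. By flavor symmetry the latter is $-2\zeta\kappa'\langle\psi_1(g)\phi_{22}(h)\phi_{33}(f)\rangle$. This is nonzero for nonnegative $f,g,h$ with small, disjoint supports. The contradiction proves Eq. (18).

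The critical theory therefore cannot be invariant even under $\phi\to-\phi$. Within our assumptions this excludes, as descriptions of QCD at $T_\chi$:

- the $U(3)\times U(3)$ fixed point of Refs. [8,9];
- a fixed point at which only couplings of even topological charge survive [7];
- a Gaussian critical point.

It also excludes a $U(3)\times U(3)$ theory at the bootstrap kink [10], quoted in Ref. [11] at $\Delta=0.62(1)$. For such a theory Eq. (12) alone gives $\Delta_{\det}\lesssim1.9$, so the anomaly would be strongly relevant.

## IV. Two, four and more flavors

Two flavors provide a check of Eq. (12). The $O(4)\times O(2)$ model has two proposed fixed points, whose dimensions are collected in Ref. [21]. At the collinear one, resummed perturbation theory gives $\Delta=0.56(1)$ and $\Delta_{\det}=0.95(15)$, which satisfy the bound. At the other, the bootstrap gives $\Delta=0.527(3)$ and $\Delta_{\det}=1.76(8)$, which violate it. Only the first has the pattern of symmetry breaking of QCD.

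There is also an exact check in two spacetime dimensions, where the proof of Eq. (10) is unchanged. There massless QCD flows to the $U(N_f)$ Wess–Zumino–Witten model at level $N_c$ [22], with

$$
\Delta_k=\frac{k\,[\,N_c(N_f+1)-k(N_c-1)\,]}{N_c\,(N_f+N_c)} .
$$

This obeys Eq. (11), and saturates it for $N_c=1$.

For four flavors and $\zeta>0$, define

$$
\chi_2=\sum_x\langle{\det}_{12}\Phi(x)\,{\det}_{12}\Phi^\dagger(0)\rangle,\qquad
\chi_2^A=\sum_x\langle{\det}_{12}\Phi(x)\,{\det}_{34}\Phi(0)\rangle .
$$

The second violates $U_A(1)$. In Eq. (14) take $I=\{1,2\}$, $I'=\{3,4\}$, $g=1$ and $\mathcal A=\zeta\sum_x\det_{12}\Phi(x)$. Using parity, this gives $\chi_2-\chi_2^A\le1/(2\zeta)$. Equation (10) and the Schwarz inequality give $\chi_2\ge2\sum_xG(x,0)^2\ge2\chi^2/V$. Together,

$$
\frac{\chi_2^A}{\chi_2}\ \ge\ 1-\frac{V}{4\zeta\chi^2}. \tag{19}
$$

At a critical point in a box of side $L$, $\chi\sim L^{2-\eta}$, so the last term is of order $L^{2\eta-1}$. For $\eta<1/2$ the anomalous susceptibility diverges, and asymptotically it is at least as large as the allowed one.

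The analogue of Eq. (18) follows if the leading scaling operator in $\det_{12}\Phi(x)$ occurs in the product $\phi_{11}\phi_{22}$. By Eq. (10) its dimension obeys $\Delta'\le2\Delta<3/2$. In Eq. (14) take $g\to g_\ell$ and $\mathcal A=t\,\ell^{2\Delta-3-\Delta'}\Phi_{11}(h_\ell)\Phi_{22}(h_\ell)$. The right side, of order $\ell^3$, is negligible on the scale $\ell^{6-2\Delta'}$ of the left. As before, the nonzero term linear in $t$ requires a nonzero quadratic term. Hence $\langle\phi_{11}\phi_{22}\phi_{33}\phi_{44}\rangle\ne0$.

For $N_f\ge5$, Fejős and Hatsuda [9] predict a continuous transition, governed by a family of fixed points without anomalous couplings. Our first two results bear on this even at $\zeta=0$.

For five flavors they find the determinant to be irrelevant, in an approximation with $\eta=0$. By Eq. (12), such a fixed point cannot describe QCD unless $\eta\ge1/5$.

At large $N_f$ their family merges with the $O(2N_f^2)$ Wilson–Fisher point. That has $\lambda_1>0$ in its symmetric phase, which Eq. (8) forbids. In fact all tabulated members of the family have $\lambda_1>0$ and $\lambda_2<0$. Since couplings at a fixed point depend on the regulator, this last observation is evidence against the whole family but not a proof.

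## V. One flavor

For one flavor, Eq. (13) reads

$$
\langle\Phi(y)\rangle\ \ge\ \frac{\zeta}{2N_c}\,\langle\Phi(y)\,\Phi^\dagger(x)\rangle\ \ge\ 0 .
$$

When $\zeta>0$, the condensate can vanish only if the two-point function vanishes identically. This excludes a critical point at which the condensate vanishes, such as the one with $U_A(1)$ symmetry considered in Ref. [6] or the one with $Z(2)$ symmetry in Ref. [7]. A sharp crossover remains possible.

## VI. Implications for QCD

For three massless flavors, with $\zeta>0$ and the scaling assumptions above, three possibilities remain:

- The transition is of first order, perhaps very weakly.
- It is continuous, with a nonzero cubic coupling. The anomaly is then part of the critical theory, as it would be in the proposal of Ref. [11].
- It is continuous with $\eta\ge1$, far above the values of the candidates discussed here.

In particular, a second order transition with small $\eta$, if found on the lattice, would not be evidence that $U_A(1)$ is restored.

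We have not determined the order of the transition or bounded the critical pion mass numerically. Nor have we shown that, at $\zeta=0$, the small instantons of the lattice gauge field itself can replace Eq. (3). Some input about instantons is unavoidable in Eqs. (13) and (18), because the positivity we use holds for free quarks as well.

The conjecture of Ref. [6] that $\xi_1$ is small is compatible with our results, but now has a testable consequence: by Eq. (8), $\lambda_1$ must be negative or nearly zero throughout the symmetric phase. Any model or truncated flow can be checked against this. Since $\xi_1\ge0$ at zero and imaginary baryon chemical potential, the region of opposite sign contemplated in Ref. [6] can occur in the symmetric phase only at real chemical potential, where our inequalities do not apply.
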